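\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\rev}{\overline{w}}

\title{A short proof of the crumby coloring theorem\\ for subcubic outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A red--blue coloring of the vertices of a graph is crumby if no blue vertex has two blue neighbors, every red vertex has a red neighbor, and there is no red path with three edges. Bar\'at, Bl\'azsik and Dam\'asdi conjectured that all subcubic outerplanar graphs have such colorings, and Pint\'er proved this using a machine-checked certificate with about \(1{,}900\) entries. We give a short, self-contained proof that needs no computer and also shows that red triangles can be avoided. The proof is an induction on the number of cycles. We remove an ear together with the trees hanging from it, and then either delete its two ends or attach to each end a tree with at most four vertices. These trees force a coloring of the remaining graph that can be continued along the ear.
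\end{abstract}

\section{Introduction}\label{sec:intro}

In his work on Wegner's conjecture \cite{Wegner}, Thomassen \cite{Thomassen} considered red--blue vertex colorings in which each blue vertex has at most one blue neighbor, each red vertex has at least one red neighbor, and no path with three edges, induced or not, is entirely red. Bar\'at \cite{Barat} named these colorings \emph{crumby}. Thomassen conjectured that \(3\)-connected cubic graphs have them, but Bellitto, Klimo\v{s}ov\'a, Merker, Witkowski and Yuditsky \cite{Bellitto} found infinitely many counterexamples.

On the positive side, Bar\'at \cite{Barat} settled the case of subcubic trees, and Bar\'at, Bl\'azsik and Dam\'asdi \cite{BBD} that of \(2\)-connected subcubic outerplanar graphs. The latter authors conjectured the common generalization to all subcubic outerplanar graphs, which was recently proved by Pint\'er \cite{Pinter}. His proof, the only earlier one we know of, sorts the colorings of two-terminal pieces into \(31\) boundary types. A program then verifies that a family of \(1{,}884\) sets of boundary types and \(18\) sets of root states is closed under five graph operations. We prove his theorem by hand, with a slightly stronger conclusion.

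\begin{theorem}[Main theorem]\label{thm:main}
Let \(G\) be a finite simple outerplanar graph of maximum degree at most three. Then \(G\) has a crumby coloring, and this coloring can be chosen so that all red components are stars.
\end{theorem}

The theorem does not extend to subcubic \(K_4\)-minor-free graphs \cite{PinterK4}. For arbitrary subcubic graphs, Bar\'at and Bl\'azsik \cite{BB} obtain a relaxed coloring in which red paths may have up to \(88\) edges.

The plan of the proof is as follows. An outerplanar graph that is not a forest has a path with adjacent ends \(u,v\) whose inner vertices carry only trees. For coloring purposes there are just three kinds of such trees, modeled on a single vertex, an edge and a claw. The path is therefore described by a word in three letters, and a small table tells us which colorings around \(u\) and \(v\) can be continued along it. We remove the inner vertices with their trees, and then either delete \(u\) and \(v\) or attach one of the three model trees to each of them. The new graph has fewer cycles, and the attached trees rule out the colorings that we could not handle. Thus the theorem itself serves as the induction hypothesis, and no invariant of general two-terminal pieces is needed.

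Several ingredients come from earlier work. The five vertex states of Section~\ref{sec:states}, the temporary isolated red vertices, and the rule for adding an edge are adapted from \cite{Pinter}. Ears with adjacent ends were used for the \(2\)-connected case in \cite{BBD}, and the base case of our induction is Bar\'at's theorem on trees, which we reprove. What is new here is the reduction to three kinds of trees and the replacement of an ear by two of them.

\section{Pendant ears of outerplanar graphs}\label{sec:ears}

Throughout, graphs are finite and simple, and \emph{subcubic} means of maximum degree at most three. A \emph{coloring} makes each vertex red or blue. Its \emph{monochromatic components} are the components of the subgraphs induced by the two colors. A \emph{star} is a graph \(K_{1,n}\) with \(n\ge1\), and a \emph{center} of a star is a vertex adjacent to all the others. In particular, both vertices of \(K_{1,1}\) are centers.

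\begin{definition}[Star-crumby coloring]
A coloring is \emph{star-crumby} if every blue component has at most two vertices and every red component is a star.
\end{definition}

These are exactly the colorings promised by Theorem~\ref{thm:main}.

\begin{definition}[Pendant ear]\label{def:ear}
A \emph{pendant ear} of \(G\) is a path \(P=ux_1\cdots x_kv\), with \(k\ge1\) and \(uv\in E(G)\), such that for each \(i\) the component \(T_i\) of \(G-E(P)\) containing \(x_i\) is a tree and contains no other vertex of \(P\).
\end{definition}

We use the standard fact that a \(2\)-connected outerplanar graph consists of a Hamiltonian cycle and pairwise noncrossing chords.

\begin{proposition}[Existence of an ear]\label{prop:ear}
Every outerplanar graph \(G\) that contains a cycle has a pendant ear.
\end{proposition}

\begin{proof}
Repeatedly delete vertices of degree at most one. This leaves a nonempty graph \(K\) of minimum degree at least two. Restoring the deleted vertices in reverse order shows that each component of \(G-E(K)\) is a tree with at most one vertex in \(K\). So it is enough to find in \(K\) a path of length at least two whose ends are adjacent and whose inner vertices have degree two in \(K\).

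Let \(Q\) be an end block of a component of \(K\). It is \(2\)-connected, and it has a vertex \(z\) such that no other vertex of \(Q\) has a neighbor in \(K-V(Q)\). Write \(Q\) as a Hamiltonian cycle \(Z\) with noncrossing chords. If there are no chords, delete from \(Z\) an edge at \(z\) to get the required path. Otherwise take a shortest subpath of \(Z\) whose ends are joined by a chord and which does not have \(z\) as an inner vertex. A chord at an inner vertex would have both ends on this subpath and would give a shorter one. Hence all inner vertices have degree two in \(K\).
\end{proof}

\section{Root information for partial colorings}\label{sec:states}

While a graph is being assembled, some red vertices may still be waiting for a red neighbor.

\begin{definition}[Admissible colorings and states]
For a vertex set \(X\), a coloring is \emph{\(X\)-admissible} if every blue component has at most two vertices and every red component is a star or a single vertex of \(X\). In such a coloring, a vertex has each of the following \emph{states} whose condition it meets.
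\begin{center}
\begin{tabular}{@{}cl@{}}
\toprule
state & condition\\
\midrule
\(B_0\) & blue, and all its neighbors are red\\
\(B_1\) & blue\\
\(R_0\) & red, and all its neighbors are blue\\
\(R_1\) & a center of a red component that is a star\\
\(R_2\) & red, with at least one red neighbor\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

Unlike in \cite{Pinter}, the states overlap: \(B_0\) implies \(B_1\), and \(R_1\) implies \(R_2\). \emph{Sets of states are always taken to be closed under these two implications.} We write them by juxtaposition and omit implied states. Thus \(B_0R_0\) is the set \(\{B_0,B_1,R_0\}\), and \(R_1\), read as a set, is \(\{R_1,R_2\}\).

\begin{lemma}[Adding an edge]\label{lem:join}
In an \(X\)-admissible coloring, let \(p\) and \(x\) be nonadjacent vertices in different monochromatic components, with states \(s\) and \(t\) as in a row of the following list. After the edge \(px\) is added, the coloring is \((X\setminus\{p\})\)-admissible and \(x\) has the indicated new state.
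\begin{center}\upshape
\begin{tabular}{@{}ccc@{}}
\toprule
\(s\) & \(t\) & new state of \(x\)\\
\midrule
\(B_0\) or \(B_1\) & \(R_0\), \(R_1\) or \(R_2\) & \(t\)\\
\(R_1\) or \(R_2\) & \(B_0\) or \(B_1\) & \(t\)\\
\(B_0\) & \(B_0\) & \(B_1\)\\
\(R_0\) & \(R_0\) or \(R_1\) & \(R_1\)\\
\(R_1\) & \(R_0\) & \(R_2\)\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In the first two rows no monochromatic component changes. The third row creates a blue component with two vertices. The last two create a red star, with center \(x\) and \(p\) respectively. In no row does \(p\) end up as an isolated red vertex.
\end{proof}

Call \(s\) and \(t\) \emph{compatible} if they occur in this list and the new state is not \(R_0\). In that case the resulting coloring is even \((X\setminus\{p,x\})\)-admissible. Compatibility is symmetric, and the compatible pairs are
\[
B_0\text{ or }B_1\text{ with }R_1\text{ or }R_2;\qquad
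B_0\text{ with }B_0;\qquad
R_0\text{ with }R_0\text{ or }R_1.
\]

\begin{definition}[Letters and their action]
The three \emph{letters} are the sets of states
\[
\w o=B_0R_0,\qquad \w e=B_1R_0R_1,\qquad \w c=B_0R_1.
\]
For a set of states \(S\) and a letter \(a\), let \(S\cdot a\) be the set of new states that Lemma~\ref{lem:join} gives for \(s\in S\) and \(t\in a\). For a word \(w=a_1\cdots a_k\), put \(S\cdot w=(\cdots(S\cdot a_1)\cdots)\cdot a_k\).
\end{definition}

The letters stand for three \emph{model trees}: \emph{one} vertex, an \emph{edge} rooted at an end, and a \emph{claw} \(K_{1,3}\) rooted at a leaf. Their action preserves unions and inclusions. It is shown in Table~\ref{tab:action}, whose first five rows are read from Lemma~\ref{lem:join} and whose other rows are unions of these.

\begin{table}[ht]
\centering
\caption{The action of the letters. Starred entries are full in the sense of Definition~\ref{def:good}. Every other entry appears again in the first column.}
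\label{tab:action}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
\(S\) & \(S\cdot\w o\) & \(S\cdot\w e\) & \(S\cdot\w c\)\\
\midrule
\(B_0\) & \(B_1R_0\) & \(R_0R_1\) & \(B_1R_1{}^*\)\\
\(B_1\) & \(R_0\) & \(R_0R_1\) & \(R_1\)\\
\(R_0\) & \(R_1\) & \(R_1\) & \(R_1\)\\
\(R_1\) & \(B_0R_2\) & \(B_1R_2\) & \(B_0\)\\
\(R_2\) & \(B_0\) & \(B_1\) & \(B_0\)\\
\midrule
\(B_1R_0\) & \(R_0R_1\) & \(R_0R_1\) & \(R_1\)\\
\(B_0R_2\) or \(B_1R_2\) & \(B_0R_0\) & \(B_1R_0R_1{}^*\) & \(B_0R_1{}^*\)\\
\(B_0R_0\) & \(B_1R_0R_1{}^*\) & \(R_0R_1\) & \(B_1R_1{}^*\)\\
\(R_0R_1\) & \(B_0R_1{}^*\) & \(B_1R_1{}^*\) & \(B_0R_1{}^*\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}[Good and full sets]\label{def:good}
A set of states is \emph{good} if it contains \(B_1R_2\), \(B_0R_0\) or \(R_0R_1\). It is \emph{full} if it contains \(B_1R_1\) or \(B_1R_0R_2\).
\end{definition}

A full set is good, and for every state \(t\) it contains a state compatible with \(t\).

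\begin{lemma}[Persistence]\label{lem:persist}
Let \(a\) be a letter. If \(S\) is good, then \(S\cdot a\) is good, and \(S\cdot\w o\) contains one of the sets \(\w o,\w e,\w c\). If \(S\) is full, then \(S\cdot a\) is full.
\end{lemma}

\begin{proof}
The claims about good sets are read from the last three rows of Table~\ref{tab:action}. The letters \(\w o,\w e,\w c\) send \(B_1R_1\) to the full sets \(B_0R_0R_2\), \(B_1R_0R_1\), \(B_0R_1\), respectively. Finally, \(B_1R_0R_2\cdot a\) is full because \(B_1\in R_2\cdot a\) and \(R_1\in R_0\cdot a\).
\end{proof}

A tree with root \(x\) \emph{realizes} a set \(S\) if, for each \(s\in S\), it has an \(\{x\}\)-admissible coloring in which \(x\) has state \(s\).

\begin{lemma}[Three kinds of trees]\label{lem:tree}
Let \(T\) be a subcubic tree whose root \(x\) has degree at most two. Then \(T\) realizes a good set. If \(x\) has degree at most one, then \(T\) realizes a letter.
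\end{lemma}

\begin{proof}
We use induction on \(|V(T)|\). A single vertex realizes \(\w o\), which is good. Otherwise delete an edge \(px\). By induction, the part rooted at \(p\) realizes a good set \(S\), and the part rooted at \(x\) realizes a letter \(a\). By Lemma~\ref{lem:join}, \(T\) realizes \(S\cdot a\). If \(x\) has degree one in \(T\), we may take \(a=\w o\). Both claims now follow from Lemma~\ref{lem:persist}.
\end{proof}

\section{Words and extension along an ear}\label{sec:words}

Let \(ux_1\cdots x_kv\) be a pendant ear of a subcubic graph \(G\), with trees \(T_1,\dots,T_k\) as in Definition~\ref{def:ear}, and put
\[
H=G-\bigl(V(T_1)\cup\dots\cup V(T_k)\bigr).
\]
In \(H\), the vertices \(u\) and \(v\) are adjacent and have degree at most two. Each \(x_i\) has degree at most one in \(T_i\), so \(T_i\), rooted at \(x_i\), realizes some letter \(a_i\). Fix such letters, and write \(w=a_1\cdots a_k\) and \(\rev=a_k\cdots a_1\). Reversing the ear exchanges \(u\) with \(v\) and \(w\) with \(\rev\).

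\begin{definition}[Feasible pair]
A pair of states \((s,t)\ne(R_1,R_1)\) is \emph{feasible} if \(s\cdot w\) contains a state compatible with \(t\), or \(t\cdot\rev\) contains a state compatible with \(s\).
\end{definition}

\begin{lemma}[Extension]\label{lem:extend}
Suppose that \(u\) has state \(s\) and \(v\) has state \(t\) in a \(\{u,v\}\)-admissible coloring of \(H\). If \((s,t)\) is feasible, then the coloring extends to a star-crumby coloring of \(G\).
\end{lemma}

\begin{proof}
By symmetry, we may assume that there are states \(s=s_0,s_1,\dots,s_k\) with \(s_i\in s_{i-1}\cdot a_i\) and with \(s_k\) compatible with \(t\). Put \(x_0=u\). For \(i=1,\dots,k\), add \(T_i\) and the edge \(x_{i-1}x_i\), using Lemma~\ref{lem:join} to color \(T_i\) so that \(x_i\) gets state \(s_i\). This gives an \(\{x_k,v\}\)-admissible coloring of \(G-x_kv\).

We claim that \(v\) still has state \(t\) and that its monochromatic component avoids \(x_k\). If \(t\in\{B_1,R_2\}\), this state cannot be lost by adding edges, and compatibility gives \(x_k\) the color opposite to that of \(v\). If \(t\in\{B_0,R_0,R_1\}\), then either \(u\) and \(v\) have different colors, or \((s,t)=(R_2,R_1)\), in which case \(x_1\) is blue. Either way, the component of \(v\) is the same as in \(H\). This proves the claim. Since \(s_k\) and \(t\) are compatible, adding \(x_kv\) yields a star-crumby coloring.
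\end{proof}

It remains to find enough feasible pairs. Call a word \emph{special} if it is \(\w{ooc}\), or if it is \((\w{occ})^m\w{oc}\,a\) for some \(m\ge0\) and some letter \(a\).

\begin{lemma}[Nonspecial words]\label{lem:words}
Let \(w\) be a nonempty word such that neither \(w\) nor \(\rev\) is special.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0.1em]
\item \(B_0\cdot w\) contains \(R_0\) or \(R_1\).
\item If \(R_2\notin B_1\cdot w\), then \(B_1\in B_0\cdot w\) and \(B_1\in R_2\cdot w\).
\item If \(R_2\cdot w\) contains neither \(B_1\) nor \(R_0\), then \(B_1\cdot w\) is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Table~\ref{tab:action} contains the cycle
\begin{equation}\label{eq:cycle}
B_0\xrightarrow{\ \w o\ }B_1R_0\xrightarrow{\ \w c\ }R_1\xrightarrow{\ \w c\ }B_0,
\end{equation}
and every other transition from these three sets leads to a good set. Write \(w=w'a\) with \(a\) a letter. Since \(w'\) is not of the form \((\w{occ})^m\w{oc}\), the set \(B_0\cdot w'\) equals \(B_0\) or \(B_1R_0\), or is good. Hence it contains \(B_1\) or \(R_0\). Every entry in the rows \(B_1\) and \(R_0\) contains \(R_0\) or \(R_1\), which proves (a).

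For the first assertion of (b), suppose that \(R_2\notin B_1\cdot w\) and \(B_1\notin B_0\cdot w\). As \(B_1\cdot w\) is a nonempty subset of \(B_0\cdot w\), it equals \(R_0\). In Table~\ref{tab:action}, the entry \(R_0\) occurs only as \(B_1\cdot\w o\), the entry \(B_1\) occurs only as \(R_2\cdot\w e\), and \(R_2\) is not an entry. So \(w=\w o\). But \(B_1\in B_0\cdot\w o\), a contradiction.

For the remaining assertions we list all nonempty words \(y\) for which neither \(B_1\cdot y\) nor \(R_2\cdot y\) is full:
\begin{center}
\begin{tabular}{@{}lll@{\qquad\qquad}lll@{}}
\toprule
\(y\) & \(B_1\cdot y\) & \(R_2\cdot y\) & \(y\) & \(B_1\cdot y\) & \(R_2\cdot y\)\\
\midrule
\(\w o\) & \(R_0\) & \(B_0\) & \(\w{ooo}\) & \(B_0R_2\) & \(R_0R_1\)\\
\(\w e\) & \(R_0R_1\) & \(B_1\) & \(\w{ooe}\) & \(B_1R_2\) & \(R_0R_1\)\\
\(\w c\) & \(R_1\) & \(B_0\) & \(\w{ooc}\) & \(B_0\) & \(R_1\)\\
\(\w{oo}\) & \(R_1\) & \(B_1R_0\) & \(\w{coo}\) & \(B_0R_0\) & \(R_0R_1\)\\
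\(\w{oe}\) & \(R_1\) & \(R_0R_1\) & \(\w{ooco}\) & \(B_1R_0\) & \(B_0R_2\)\\
\(\w{co}\) & \(B_0R_2\) & \(B_1R_0\) & \(\w{ooce}\) & \(R_0R_1\) & \(B_1R_2\)\\
\(\w{ce}\) & \(B_1R_2\) & \(R_0R_1\) & \(\w{oocoo}\) & \(R_0R_1\) & \(B_0R_0\)\\
\bottomrule
\end{tabular}
\end{center}
Full sets stay full, so to see that the list is complete we need only append one letter to each listed word. Every letter sends \(R_0R_1\) to a full set. For the six words with no entry \(R_0R_1\), the unlisted extensions are \(\w{coe},\w{coc},\w{oocc}\), which make the first set full, and \(\w{oc},\w{cc},\w{oocoe},\w{oococ}\), which make the second set full.

If (c) or the second assertion of (b) fails, then \(B_1\cdot w\) is not full and \(B_1\notin R_2\cdot w\). Since \(w\) is neither \(\w{ooc}\) nor \(\w{coo}\), the list leaves only \(w\in\{\w{oe},\w{ce},\w{ooo},\w{ooe}\}\). Each of these words has \(R_2\in B_1\cdot w\) and \(R_0\in R_2\cdot w\), so it satisfies the hypothesis of neither (b) nor (c).
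\end{proof}

\section{Proof of the main theorem and a closing remark}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on the number of cycles that \(G\) has a star-crumby coloring. If \(G\) is a forest, root each component at a vertex of degree at most one and apply Lemma~\ref{lem:tree}; every letter contains a state other than \(R_0\).

Otherwise take a pendant ear by Proposition~\ref{prop:ear}, and define \(u,v,H,w\) as in Section~\ref{sec:words}. By Lemma~\ref{lem:extend}, it is enough to find a \(\{u,v\}\)-admissible coloring of \(H\) in which \((u,v)\) has a feasible pair of states.

For letters \(a\) and \(b\), attach to \(H\) the model trees of \(a\) and \(b\) by identifying their roots with \(u\) and \(v\), respectively. The resulting graph is subcubic and outerplanar and has fewer cycles than \(G\), so it has a star-crumby coloring. Let \(\varphi(a,b)\) be the restriction of one such coloring to \(H\). It is \(\{u,v\}\)-admissible. The tree attached at \(x\in\{u,v\}\) constrains the state of \(x\) in \(\varphi(a,b)\) as follows.
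\begin{itemize}[itemsep=0.1em]
\item[(\(\w o\))] The vertex \(x\) has state \(B_1\) or \(R_2\), since all its neighbors lie in \(H\).
\item[(\(\w e\))] If \(x\) is blue, then it has state \(B_0\). Indeed, the attached leaf cannot be an isolated red vertex, so it is the only blue neighbor of \(x\).
\item[(\(\w c\))] The center of the claw is red, since otherwise its two pendant neighbors would be blue as well. Hence if \(u\) and \(v\) are both red, then \(x\) is the center of their star and has state \(R_1\). If both carry claws, then they are not both red, as this would give a red path with three edges.
\end{itemize}

We first treat the situation in which \(w\) or \(\rev\) is special. After reversing the ear if necessary, \(w\) is special.

\smallskip\noindent\emph{Case 1: \(w=(\w{occ})^m\w{oc}\,a\).}
The set \(R_2\cdot\w{oc}=B_0\cdot\w c\) is full, so \(R_2\cdot w\) is full. From \(B_1\cdot\w{oc}=R_1\) and \eqref{eq:cycle} we get \(B_1\cdot w=R_1\cdot a\).

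If \(a\ne\w c\), then \(B_1\cdot w\supseteq B_1R_2\). So all four pairs with entries in \(\{B_1,R_2\}\) are feasible, and \(\varphi(\w o,\w o)\) works.

If \(a=\w c\), then \(B_1\cdot w=B_0\). Also \(R_0\cdot w\) is full, because \(R_0\cdot\w{occ}=B_0\cdot\w c\) is. Take \(\varphi(\w e,\w o)\). If \(u\) is red, it has state \(R_0\) or \(R_2\), which forms a feasible pair with any state of \(v\). If \(u\) is blue, then \(v\) is red by (\(\w e\)) and has state \(R_2\) by (\(\w o\)), and \((B_1,R_2)\) is feasible.

\smallskip\noindent\emph{Case 2: \(w=\w{ooc}\).}
Here \(B_0\cdot w\) and \(B_0\cdot\rev\) are full, \(B_1\cdot w=B_0\), and \(R_2\cdot\rev=R_0R_1\). So every pair with an entry \(B_0\) is feasible, and so are \((B_1,R_2)\) and \((R_1,R_2)\). Take \(\varphi(\w c,\w e)\). If \(v\) is blue, it has state \(B_0\). If \(u\) and \(v\) are both red, they have states \((R_1,R_2)\). If \(u\) is blue and \(v\) is red, we have a feasible pair unless \(u\) has a blue neighbor in \(H\) and \(v\) has state \(R_0\). In that event, recolor \(u\) red. Its only neighbors in \(H\) are that blue vertex and \(v\), so \(uv\) becomes a red component. The coloring remains admissible, and \((u,v)\) now has states \((R_1,R_2)\).

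\smallskip
From now on neither \(w\) nor \(\rev\) is special, so Lemma~\ref{lem:words} applies to both words. By part (a), the pairs \((B_0,R_0)\) and \((R_0,B_0)\) are feasible.

\smallskip\noindent\emph{Case 3: \((B_1,B_1)\) is not feasible.}
Then \(R_2\) lies in neither \(B_1\cdot w\) nor \(B_1\cdot\rev\). By part (b), the pairs \((B_0,R_2)\), \((R_2,B_0)\) and \((R_2,R_2)\) are feasible. Take \(\varphi(\w e,\w e)\). Either \(u\) and \(v\) are both red and have states \((R_2,R_2)\), or one of them has state \(B_0\) and the other has state \(R_0\) or \(R_2\). All these pairs are feasible.

\smallskip\noindent\emph{Case 4: neither \((R_2,R_1)\) nor \((R_1,R_2)\) is feasible.}
Then neither \(R_2\cdot w\) nor \(R_2\cdot\rev\) contains \(B_1\) or \(R_0\). By part (c), both \(B_1\cdot w\) and \(B_1\cdot\rev\) are full, so every pair with an entry \(B_1\) is feasible. Take \(\varphi(\w c,\w c)\), in which at least one of \(u,v\) is blue.

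\smallskip\noindent\emph{Case 5: \((B_1,B_1)\) and at least one of \((R_2,R_1)\), \((R_1,R_2)\) are feasible.}
By induction, \(H-\{u,v\}\) has a star-crumby coloring. Each of \(u,v\) has at most one neighbor in this graph. Give it the color opposite to that neighbor, or any color if there is none. The result is a \(\{u,v\}\)-admissible coloring of \(H\). If \(u\) and \(v\) get different colors, their states are \((B_0,R_0)\) or \((R_0,B_0)\). If both are blue, their states are \((B_1,B_1)\). If both are red, then \(uv\) is a red component, so they have both pairs of states \((R_2,R_1)\) and \((R_1,R_2)\). In each event we have a feasible pair, and the induction is complete.
\end{proof}

Apart from Proposition~\ref{prop:ear}, the proof uses only that outerplanarity survives deleting vertices and attaching trees. Bipartiteness survives these operations too. Bar\'at, Bl\'azsik and Dam\'asdi \cite{BBD} conjecture that subcubic bipartite graphs have crumby colorings, and our argument shows that a counterexample to the star-crumby form of this conjecture, chosen with as few cycles as possible, would have no pendant ear.

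\end{document}
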